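\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}

\title[Criteria for $A_k$ singularities of wave fronts]
{A short proof of the criteria for $A_k$ singularities of wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criteria of Saji, Umehara and Yamada for
$A_k$-type singularities on real and complex wave fronts of any dimension.
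The main step is to use a component of the normal vector field as a
coordinate on the source. The front then becomes the Legendre transform of
a single function, and one application of the Weierstrass--Malgrange
preparation theorem yields the coordinate changes of both the source and
the target. The proof needs no coordinates adapted to the higher singular
sets, no versality theorem, and no form of Zakalyukin's lemma.
\end{abstract}
\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\C$. The word \emph{$\K$-differentiable} stands for
$C^\infty$ in the first case and for holomorphic in the second. All maps,
functions, vector fields and diffeomorphisms below are $\K$-differentiable.
We write $y=(y_0,\dots,y_n)$ for the coordinates of $\K^{n+1}$, and set
$\inner{y}{z}:=\sum_i y_iz_i$.

Let $U$ be a domain in $\K^n$. A map $f=(f^0,\dots,f^n):U\to\K^{n+1}$ is a
(\emph{wave}) \emph{front} if it locally admits a nowhere vanishing map
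$\nu=(\nu_0,\dots,\nu_n)$, its \emph{normal vector field}, such that
\[
   \nu_0\,df^0+\dots+\nu_n\,df^n=0
\]
and $(f,[\nu])$ is an immersion into $\K^{n+1}\times P^n(\K)$. The
\emph{singular set} of a map consists of the points where it fails to be
an immersion. Two map germs $f$ and $g$ are \emph{$\K$-right-left
equivalent} if $\Psi\circ f=g\circ\psi$ for some diffeomorphism germs
$\psi$ and $\Psi$.

For $1\le k\le n$, the \emph{$A_{k+1}$-front singularity} is the germ at
the origin of
\begin{equation}\label{eq:standard}
  g_k(s,x):=\Bigl((k+1)s^{k+2}+\sum_{j=2}^k(j-1)s^jx_j,\
     -(k+2)s^{k+1}-\sum_{j=2}^k js^{j-1}x_j,\ x\Bigr),
\end{equation}
where $x=(x_2,\dots,x_n)$ is omitted if $n=1$. Consider the polynomial
\[
   G(s,y):=s^{k+2}+y_ks^k+\dots+y_1s+y_0 .
\]
Solving $G_s=0$ for $y_1$ and then $G=0$ for $y_0$, we get
\begin{equation}\label{eq:CG}
   \{G=G_s=0\}=\bigl\{\bigl(s,g_k(s,x)\bigr)\bigr\}\subset\K\times\K^{n+1}.
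\end{equation}

Criteria for cuspidal edges and swallowtails ($n=2$ and $k=1,2$) were found
by Kokubu, Rossman, Saji, Umehara and Yamada \cite{KRSUY}. Saji, Umehara
and Yamada \cite{SUY} extended them to all $n$ and $k$; their result is
Theorem~\ref{thm:main} below. They construct coordinates adapted to a flag
of singular sets, and use them to verify that a certain unfolding is
versal. The versality theorem then identifies the \emph{image} of the
front, and Zakalyukin's lemma (\cite{Z}, see also \cite{HNSUY}) turns this
into an equivalence of maps. For surfaces, Ishikawa \cite{I} gave another
proof, which combines the recognition of Whitney's folds and cusps with his
theory of openings.

In this paper, we prove the criteria in full generality by a shorter
route. Every front of corank one can be written as $(h-th_t,\,h_t,\,x)$
for a function $h(t,x)$, and the function $\lambda$ in the criteria is then
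just $\pm h_{tt}$ (Section~\ref{sec:coord}). So the hypothesis can be read
off directly from the family $F=y_0+ty_1-h$. The preparation theorem
replaces $F$ by a polynomial in $t$, and after a translation of $t$ the
coefficients of this polynomial are the desired coordinates on the target
(Section~\ref{sec:proof}). We work with the manifold $\{F=F_t=0\}$ and not
with its image in $\K^{n+1}$, so the coordinates on the source are obtained
at the same time. Apart from calculus, the only result we quote is the
preparation theorem for one function (Fact~\ref{fact:prep}), on which the
versality theorem itself rests.

The ingredients are classical, and our contribution is to combine them
into a direct proof. Generating functions, and the passage from equivalent
families to equivalent Legendrian maps, belong to the theory of Arnol'd and
Zakalyukin (see \cite[Part III]{AGV}). Generating families have also been
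used to recognize other singularities of surfaces in \cite{IST,IS}.
Obtaining normal forms from the preparation theorem is the method used for
Morin singularities (\cite{M}, see also \cite{GG}). The description of
$\lambda$ as a generator of the Jacobian ideal is taken from \cite{I}, and
the ideals in Lemma~\ref{lem:type} are a simple instance of the Jacobian
extensions of Boardman \cite{B}.

\section{Criteria for $A_{k+1}$-front singularities}\label{sec:criteria}

We fix a front $f:U\to\K^{n+1}$ and a point $p\in U$, and shrink $U$ around
$p$ whenever convenient. Take coordinates $(z_1,\dots,z_n)$ on $U$ and a
map $\xi:U\to\K^{n+1}$ with $\inner{\nu}{\xi}\ne0$, and set
\[
   \lambda:=\det(f_{z_1},\dots,f_{z_n},\xi).
\]
In \cite{SUY} the choice is $\xi=\nu$; see Remark~\ref{rem:isotropic}. We
have $\lambda=\inner{w}{\xi}$, where $w$ is the vector of signed
$n\times n$ minors of the Jacobian matrix of $f$. Since $w$ vanishes at
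singular points and is proportional to $\nu$ at regular points,
\begin{equation}\label{eq:minors}
   w=\lambda\nu/\inner{\nu}{\xi}.
\end{equation}
Hence $\lambda$ generates the ideal $J_f$ of function germs at $p$
generated by these minors, and $S_1:=\{\lambda=0\}$ is the singular set
of $f$.

The point $p$ is \emph{$1$-nondegenerate} if $\lambda(p)=0$ and
$d\lambda_p\neq0$. In this case $df_p$ has rank $n-1$. Indeed, if the rank
were smaller, two of the vectors $f_{z_i}$ would vanish at $p$ in suitable
coordinates, and $\lambda$ would vanish there to second order. So
$\ker df_q$ is a line for each $q\in S_1$. A vector field $\eta$ on $U$
which spans this line at each $q\in S_1$ is called an \emph{extended null
vector field}. To obtain one, choose $n-1$ components of $f$ with
independent differentials, and take a nowhere vanishing vector field
annihilating them. We write $\lambda^{(j)}:=\eta^j\lambda$.

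Higher nondegeneracy is defined by induction, following \cite{SUY}. When
$p$ is $j$-nondegenerate, $S_j$ is a submanifold of codimension $j$ (see
Lemma~\ref{lem:flag}), and we let $S_{j+1}$ be the singular set of
$f|_{S_j}$. We call $p$ \emph{$(j+1)$-singular} if $p\in S_{j+1}$, and
\emph{$(j+1)$-nondegenerate} if in addition $d\lambda^{(j)}$ is not zero on
$T_pS_j$. Since $S_n$ has dimension zero, no point is $(n+1)$-singular.

\begin{lemma}\label{lem:flag}
A $1$-nondegenerate point $p$ is $j$-nondegenerate if and only if the
functions $\lambda^{(0)},\dots,\lambda^{(j-1)}$ vanish at $p$ and have
linearly independent differentials there. In this case
\[
   S_j=\{\lambda^{(0)}=\dots=\lambda^{(j-1)}=0\},\qquad
   S_{j+1}=\{q\in S_j\,;\,\lambda^{(j)}(q)=0\}.
\]
\end{lemma}

\begin{proof}
The equivalence and the formula for $S_j$ are clear for $j=1$. Assume them
for $j$, and let $p$ be $j$-nondegenerate. A point $q\in S_j$ lies in
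$S_{j+1}$ exactly when $\eta_q\in T_qS_j$, that is, when
$\lambda^{(1)}(q)=\dots=\lambda^{(j)}(q)=0$. All of these equations but the
last hold on $S_j$, which gives the formula for $S_{j+1}$. Moreover,
$d\lambda^{(j)}$ is not zero on $T_pS_j$ exactly when it is independent of
$d\lambda^{(0)},\dots,d\lambda^{(j-1)}$ at $p$. This gives the equivalence
for $j+1$.
\end{proof}

Let $m\ge1$. We say that a pair $(\phi,\eta)$ of a function and a vector
field is \emph{of type $m$} at a point if, at that point,
\begin{itemize}
\item $\phi,\eta\phi,\dots,\eta^{m-1}\phi$ vanish and have linearly
      independent differentials, and
\item $\eta^m\phi$ does not vanish.
\end{itemize}
The criteria now read as follows.

\begin{theorem}[{\cite[Theorem 2.4 and Corollary 2.5]{SUY}}]\label{thm:main}
Let $f:U\to\K^{n+1}$ be a front, $p\in U$, and $1\le k\le n$. The following
conditions are equivalent.
\begin{enumerate}
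\item[(1)] The germ of $f$ at $p$ is $\K$-right-left equivalent to the
  $A_{k+1}$-front singularity.
\item[(2)] The point $p$ is $k$-nondegenerate and is not $(k+1)$-singular.
\item[(3)] The point $p$ is $1$-nondegenerate and $(\lambda,\eta)$ is of
  type $k$ at $p$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:flag} shows that (2) and (3) are equivalent. The
equivalence of (1) and (3) is proved in Section~\ref{sec:proof}.

\begin{remark}\label{rem:isotropic}
The choice $\xi=\nu$ is allowed whenever $\inner{\nu(p)}{\nu(p)}\ne0$, in
particular whenever $\K=\R$. At a singular point with
$\inner{\nu(p)}{\nu(p)}=0$, the function $\det(f_{z_1},\dots,f_{z_n},\nu)$
vanishes to second order by \eqref{eq:minors}. This happens, for instance,
for the complex cusp $(t^2,\sqrt{-1}\,t^2+t^3)$. At such points the criteria
of \cite{SUY} have to be read with $\lambda$ as defined above.
\end{remark}

\section{Invariance and Legendre coordinates}\label{sec:coord}

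The next lemma is used twice, first for $\lambda$ and later for the
generating family.

\begin{lemma}\label{lem:type}
Let $\tilde\phi=u\phi$ and $\tilde\eta=a\eta+\phi\zeta$, where $u$ and $a$
are functions not vanishing at $p$, and $\zeta$ is a vector field. Then
$(\phi,\eta)$ is of type $m$ at $p$ if and only if
$(\tilde\phi,\tilde\eta)$ is.
\end{lemma}

\begin{proof}
For $j\ge1$, let $I_j$ be the ideal of function germs at $p$ generated by
$\phi,\eta\phi,\dots,\eta^{j-1}\phi$, and define $\tilde I_j$ likewise. The
pair $(\phi,\eta)$ is of type $m$ exactly when the elements of $I_m$ vanish
at $p$, their differentials at $p$ span an $m$-dimensional space, and
$I_{m+1}$ contains a unit. So it suffices to show $\tilde I_j=I_j$.

The Leibniz rule gives $\eta I_j\subset I_{j+1}$. Since $\phi\in I_{j+1}$,
we also have $\tilde\eta I_j\subset I_{j+1}$. Starting from
$\tilde\phi\in I_1$, we get $\tilde I_j\subset I_j$ for all $j$. The
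hypothesis is symmetric in the two pairs, so equality holds.
\end{proof}

\begin{corollary}\label{cor:inv}
Condition {\rm(3)} of Theorem~\ref{thm:main} does not depend on the choice
of the generator $\lambda$ of $J_f$ or of the extended null vector field
$\eta$. It is invariant under $\K$-right-left equivalence of fronts.
\end{corollary}

\begin{proof}
Suppose that $\lambda(p)=0$ and $d\lambda_p\ne0$. For another generator
$\tilde\lambda$, we have $\tilde\lambda=u\lambda$ and
$\lambda=v\tilde\lambda$ for some $u$ and $v$. Differentiating
$\lambda=uv\lambda$ at $p$ gives $u(p)\ne0$. For another extended null
vector field $\tilde\eta$, there is a function $a$ with $a(p)\neq0$ such
that $\tilde\eta-a\eta$ vanishes on $\{\lambda=0\}$. As $d\lambda_p\ne0$,
this difference is of the form $\lambda\zeta$. Thus Lemma~\ref{lem:type}
gives the first assertion. The second follows because, by the chain rule,
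$J_f$ and $\ker df$ are unchanged by diffeomorphisms of the target and are
transported by diffeomorphisms of the source.
\end{proof}

\begin{lemma}[Legendre coordinates]\label{lem:legendre}
Let $f$ be a front such that $df_p$ has rank $n-1$. After an affine change
of coordinates of $\K^{n+1}$, there are coordinates
$(t,x)=(t,x_2,\dots,x_n)$ centered at $p$ and a function $h(t,x)$ with
$h(0)=h_t(0)=0$ such that
\begin{equation}\label{eq:legendre}
   f(t,x)=(h-th_t,\ h_t,\ x).
\end{equation}
\end{lemma}

\begin{proof}
The image of $df_p$ lies in the hyperplane annihilated by $\nu(p)$. Choose
affine coordinates in which $f(p)=0$, this hyperplane is $\{y_0=0\}$, and
the image of $df_p$ is $\{y_0=y_1=0\}$. (Here $\nu$ is transformed as a
covector.) Dividing $\nu$ by $\nu_0$, we may assume
$\nu=(1,\nu_1,\dots,\nu_n)$ with $\nu_i(p)=0$ for $i\ge1$. Then
\begin{equation}\label{eq:contact}
   df^0+\sum_{i=1}^n\nu_i\,df^i=0,\qquad\text{and hence}\qquad
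   \sum_{i=1}^n d\nu_i\wedge df^i=0 .
\end{equation}
Let $v$ span $\ker df_p$. Inserting $v$ into the second identity gives
$\sum_{i=1}^n d\nu_i(v)\,df^i_p=0$. Since $df^1_p=0$ and
$df^2_p,\dots,df^n_p$ are independent, we get $d\nu_i(v)=0$ for $i\ge2$.
But $(f,\nu_1,\dots,\nu_n)$ is an immersion, so $d\nu_1(v)\ne0$. As $v$
spans the common kernel of $df^2_p,\dots,df^n_p$, the functions
\[
   t:=\nu_1,\qquad x_i:=f^i\quad(i=2,\dots,n)
\]
form a coordinate system centered at $p$. Set $h:=f^0+tf^1$. By
\eqref{eq:contact},
\[
   dh=f^1\,dt-\sum_{i=2}^n\nu_i\,dx_i .
\]
Therefore $f^1=h_t$ and $f^0=h-th_t$.
\end{proof}

Conversely, any map of the form \eqref{eq:legendre} is a front, with
$\nu=(1,t,-h_{x_2},\dots,-h_{x_n})$. It satisfies
$f_t=h_{tt}\cdot(-t,1,0,\dots,0)$, and $\xi=(1,0,\dots,0)$ gives
$\lambda=\pm h_{tt}$. So $\partial_t:=\partial/\partial t$ spans $\ker df$
along $\{h_{tt}=0\}$, and Corollary~\ref{cor:inv} yields the following.

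\begin{corollary}\label{cor:htt}
A front of the form \eqref{eq:legendre} satisfies condition {\rm(3)} of
Theorem~\ref{thm:main} at the origin if and only if $(h_{tt},\partial_t)$
is of type $k$ there.
\end{corollary}

\section{Proof of the criteria}\label{sec:proof}

We use the preparation theorem of Weierstrass ($\K=\C$) and Malgrange
($\K=\R$) in the following form; see \cite[Theorems 7.5.1 and 7.5.5]{H} or
\cite[Chapter IV]{GG}.

\begin{fact}\label{fact:prep}
Let $F(t,y)$ be a function germ at the origin of $\K\times\K^{N}$ such that
$F(t,0)$ vanishes at $t=0$ to order exactly $m\ge1$. Then there are
function germs $E(t,y)$ and $b_0(y),\dots,b_{m-1}(y)$, with $E(0,0)\ne0$
and $b_j(0)=0$, such that
\[
   F(t,y)=E(t,y)\bigl(t^m+b_{m-1}(y)t^{m-1}+\dots+b_0(y)\bigr).
\]
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). By Corollary~\ref{cor:inv}, we may take $f=g_k$. This map is of
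the form \eqref{eq:legendre} with $h=-t^{k+2}-\sum_{j=2}^kx_jt^j$. The
functions $\partial_t^2h,\dots,\partial_t^{k+1}h$ vanish at the origin, and
their differentials there are nonzero multiples of $dx_2,\dots,dx_k,dt$,
respectively. Since $\partial_t^{k+2}h\ne0$, Corollary~\ref{cor:htt}
gives (3).

Now assume (3). By Lemma~\ref{lem:legendre} and
Corollaries~\ref{cor:inv} and~\ref{cor:htt}, we may suppose that $f$ is of
the form \eqref{eq:legendre}, with $h(0)=h_t(0)=0$, and that
$(h_{tt},\partial_t)$ is of type $k$ at the origin. Define a function germ
on $\K\times\K^{n+1}$ by
\[
   F(t,y):=y_0+ty_1-h(t,y_2,\dots,y_n).
\]
Solving for $y_1$ and $y_0$, we get
\begin{equation}\label{eq:CF}
   \{F=F_t=0\}=\bigl\{\bigl(t,f(t,x)\bigr)\bigr\}.
\end{equation}
At the origin, $F=F_t=0$, and $dF\equiv dy_0$, $dF_t\equiv dy_1$ modulo
$dt,dy_2,\dots,dy_n$. The function $F_{tt}=-h_{tt}$ and its
$t$-derivatives do not involve $y_0$ or $y_1$. Hence $(F,\partial_t)$ is of
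type $k+2$ at the origin.

In particular, Fact~\ref{fact:prep} applies with $m=k+2$. It gives $F=EP$,
where $E(0,0)\neq0$ and $P=t^{k+2}+b_{k+1}(y)t^{k+1}+\dots+b_0(y)$. Set
$s:=t+b_{k+1}(y)/(k+2)$. In the coordinates $(s,y)$ we have
$\partial_s=\partial_t$ and
\[
   P=s^{k+2}+a_k(y)s^k+\dots+a_1(y)s+a_0(y),\qquad a_j(0)=0 .
\]
By Lemma~\ref{lem:type}, $(P,\partial_s)$ is also of type $k+2$. Since
\[
   d(\partial_s^jP)=j!\,da_j\quad\text{at the origin}\qquad(j=0,\dots,k),
\]
the differentials $da_0,\dots,da_k$ are independent there. So we can
complete $a_0,\dots,a_k$ to a diffeomorphism germ $\Psi=(a_0,\dots,a_n)$ of
$(\K^{n+1},0)$, and then
\[
   F(t,y)=E(t,y)\,G\bigl(s,\Psi(y)\bigr).
\]

As $E$ does not vanish and $\partial_s=\partial_t$, the diffeomorphism germ
$(t,y)\mapsto(s,\Psi(y))$ carries $\{F=F_t=0\}$ onto $\{G=G_s=0\}$. By
\eqref{eq:CF} and \eqref{eq:CG}, these two sets are submanifolds,
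parametrized diffeomorphically by $(t,x)\mapsto(t,f(t,x))$ and
$(s,x)\mapsto(s,g_k(s,x))$, respectively. In these parameters, the induced
map between them is a diffeomorphism germ $\psi$ of $(\K^n,0)$. Comparing
the components in $\K^{n+1}$, we obtain $\Psi\circ f=g_k\circ\psi$, which
proves (1).
\end{proof}

\begin{remark}
Both coordinate changes are given by the coefficients of the prepared
polynomial:
\[
   \Psi=(a_0,\dots,a_n),\qquad
   \psi=\Bigl(t+\frac{b_{k+1}\circ f}{k+2},\ a_2\circ f,\dots,a_n\circ f\Bigr).
\]
\end{remark}

\begin{example}
Let $n=k=1$ and $h=-t^3/(1+t)$. The corresponding front is the plane curve
\[
   f(t)=\Bigl(\frac{2t^3+t^4}{(1+t)^2},\ -\frac{3t^2+2t^3}{(1+t)^2}\Bigr),
\]
and the preparation is $(1+t)F=t^3+y_1t^2+(y_0+y_1)t+y_0$. The proof gives
\[
   \Psi(y)=\Bigl(y_0-\frac{y_1(y_0+y_1)}3+\frac{2y_1^3}{27},\
           y_0+y_1-\frac{y_1^2}3\Bigr),\qquad
   \psi(t)=t-\frac{3t^2+2t^3}{3(1+t)^2},
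\]
and $\Psi\circ f=(2\psi^3,-3\psi^2)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGV}
V.~I. Arnol'd, S.~M. Gusein-Zade and A.~N. Varchenko,
\emph{Singularities of differentiable maps, Vol.~1},
Monographs in Math. 82, Birkh\"auser, 1985.

\bibitem{B}
J.~M. Boardman,
\emph{Singularities of differentiable maps},
Publ. Math. IH\'ES \textbf{33} (1967), 21--57.

\bibitem{GG}
M.~Golubitsky and V.~Guillemin,
\emph{Stable mappings and their singularities},
Graduate Texts in Math. 14, Springer, 1973.

\bibitem{HNSUY}
A.~Honda, K.~Naokawa, K.~Saji, M.~Umehara and K.~Yamada,
\emph{A generalization of Zakalyukin's lemma, and symmetries of surface
singularities}, arXiv:2104.03505.

\bibitem{H}
L.~H\"ormander,
\emph{The analysis of linear partial differential operators I},
2nd ed., Springer, 1990.

\bibitem{I}
G.~Ishikawa,
\emph{Recognition problem of frontal singularities}, arXiv:1808.09594.

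\bibitem{IS}
S.~Izumiya and K.~Saji,
\emph{The mandala of Legendrian dualities for pseudo-spheres in
Lorentz--Minkowski space and ``flat'' spacelike surfaces},
J. Singul. \textbf{2} (2010), 92--127.

\bibitem{IST}
S.~Izumiya, K.~Saji and M.~Takahashi,
\emph{Horospherical flat surfaces in hyperbolic $3$-space},
J. Math. Soc. Japan \textbf{62} (2010), 789--849.

\bibitem{KRSUY}
M.~Kokubu, W.~Rossman, K.~Saji, M.~Umehara and K.~Yamada,
\emph{Singularities of flat fronts in hyperbolic space},
Pacific J. Math. \textbf{221} (2005), 303--351.

\bibitem{M}
B.~Morin,
\emph{Formes canoniques des singularit\'es d'une application
diff\'erentiable},
C. R. Acad. Sci. Paris \textbf{260} (1965), 5662--5665, 6503--6506.

\bibitem{SUY}
K.~Saji, M.~Umehara and K.~Yamada,
\emph{$A_k$ singularities of wave fronts},
Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 731--746;
arXiv:0804.0701.

\bibitem{Z}
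V.~M. Zakalyukin,
\emph{Reconstructions of fronts and caustics depending on a parameter and
versality of mappings},
J. Soviet Math. \textbf{27} (1984), 2713--2735.

\end{thebibliography}
\end{document}
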